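\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\M}{\mathcal{M}}

\title{Heaps of matches against the clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant game is played on $d$ heaps of matches, and its moves are given by a finite set of integer vectors. Larsson and W\"astlund proved, by way of cellular automata and Boolean circuits, that no algorithm can tell whether two such games have the same P-positions. We give a short direct proof. The players execute a register machine, at five move vectors per instruction, while one heap serves as a clock. One additional move then changes the P-positions precisely if the machine halts. A small modification shows that seven heaps are enough.
\end{abstract}

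\section{Introduction}

\subsection{A game without choices}
Two players take turns removing exactly two matches from a heap, and whoever cannot do so loses. This takes no more skill than plucking the petals of a daisy. A heap of $c$ matches lasts for $t=\lfloor c/2\rfloor$ moves, and the second player wins precisely when $t$ is even.

Now put more heaps on the table and allow all sorts of moves among them, but insist that every move also takes two matches from the first heap, the \emph{clock}. The parity of $t$ still decides the game, unless somebody runs out of moves early. We will arrange that good play ends early only when a computation halts.

\subsection{Games of several heaps}
An \emph{invariant game} on $d$ heaps is a finite set $\M\subset\mathbb{Z}^d$ of \emph{moves}, each with negative coordinate sum. A position is a vector $a$ of $d$ nonnegative integers. The move $m$ leads from $a$ to $a+m$, and is legal if $a+m\geq 0$ in every coordinate. The players alternate, and the first one to have no legal move loses. The positions won by the second player are the \emph{P-positions}, and they form the set $P(\M)$. Two games with the same P-positions are \emph{P-equivalent}.

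\begin{Thm}[Larsson and W\"astlund \cite{LW13}]\label{T:main}
It is algorithmically undecidable, given $d$ and two invariant games $\M$ and $\M'$ on $d$ heaps, whether $P(\M)=P(\M')$.
\end{Thm}

The proof in \cite{LW13} turns a Turing machine into a two-state cellular automaton that signals halting by the word $101$. It then expresses the update rule as a circuit, builds the circuit into a non-invariant game, and makes that game invariant with a gadget, which may be out of phase or overfull. Circuits and automata also underlie the related results of Fink \cite{F12} and of Gurvich and Vyalyi \cite{GV20}. We need no automaton, circuit or intermediate game, and there is no phase to keep track of. The only result we quote is the undecidability of the halting problem.

Several ingredients are borrowed. From \cite{LW13} we take the single match that travels among auxiliary heaps, and the idea of trivializing positions with several such matches by transferring two at a time. Letting the opponent punish a false claim that a register is empty is standard for games on vector addition systems \cite{ABO03,BJK10}; compare \cite{J95}. Register machines with a step counter are used in \cite{FFLG26} for impartial games whose rules, unlike ours, can test for zero directly. Our contribution is to combine these so that the parity of the clock controls all starting positions that matter, including those that encode no computation.

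Section~\ref{S:machines} recalls register machines, and Section~\ref{S:game} proves Theorem~\ref{T:main}. In Section~\ref{S:conclusion} we reduce the number of heaps to seven.

\section{Register machines}\label{S:machines}
A \emph{register machine} has $r\geq1$ registers, holding a vector $x$ of nonnegative integers, and finitely many \emph{states}, one of which is the halting state $h$. Every state $q\neq h$ has an instruction $(v,q^+,q^-)$, where $q^+$ and $q^-$ are states and $v$ is a unit vector $e_i$ or its negative. One step from $(q,x)$ is the following:
\begin{center}
if $x+v\geq 0$, go to $(q^+,x+v)$; otherwise go to $(q^-,x)$.
\end{center}
These are the usual increment and conditional decrement instructions. The \emph{halting problem} asks whether a given machine, started in a given state with all registers empty, ever reaches $h$. It is undecidable, even for $r=2$ \cite[Chapters 11 and 14]{M67}.

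\subsection*{Example}
From a state $\ell$ with the instruction $(e_1,\ell,\ell)$, the machine never halts. From a state $q$ with the instruction $(-e_i,q,p)$, it empties register $i$ and goes on to $p$.

\medskip
Given an instance of the halting problem, add such a state $\ell$. Also add $r$ states that empty the registers one after another and then go to the original starting state, and call the first of them $s$. Whatever $x$ is, the new machine halts from $(s,x)$ if and only if the old one halts. This proves the following.

\begin{Lemma}\label{L:halt}
Given a register machine with distinct states $s$ and $\ell$, where $\ell$ has the instruction $(e_1,\ell,\ell)$, it is undecidable whether the machine halts from $(s,x)$ for some $x$. This holds even for $r=2$.
\end{Lemma}

\section{Emulating a register machine by an invariant game}\label{S:game}
From a machine as in Lemma~\ref{L:halt} we construct a game $\M$. It has a clock, one heap for each register, and some \emph{control heaps}: a heap $q$ for each state $q$, and two further heaps $q'$ and $q''$ for each state $q\neq h$.

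\emph{Every move removes two matches from the clock.} If the clock holds $c$ matches, we call $t=\lfloor c/2\rfloor$ the \emph{time}. Thus each move lowers $t$ by one, and none is legal when $t=0$. There are two kinds of moves.

\begin{itemize}
\item \emph{Arrows.} Each instruction gives the five moves of Figure~\ref{F:arrows}. An arrow transfers one match from the control heap at its tail to the one at its head. If it is labelled $v$, it also adds $v$ to the registers.
\item \emph{Gathering moves.} Choose a control heap and transfer to it any two matches from the other control heaps (possibly both from the same heap).
\end{itemize}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth,thick,xscale=2.4,yscale=0.9]
\node (q) at (0,0) {$q$};
\node (a) at (1,1) {$q'$};
\node (b) at (1,-1) {$q''$};
\node (c) at (2,1) {$q^+$};
\node (d) at (2,-0.3) {$q^-$};
\node (h) at (2,-1.7) {$h$};
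\draw[->] (q) -- node[above] {$v$} (a);
\draw[->] (a) -- (c);
\draw[->] (q) -- (b);
\draw[->] (b) -- (d);
\draw[->] (b) -- node[below] {$v$} (h);
\end{tikzpicture}
\end{center}
\caption{The instruction $(v,q^+,q^-)$ at $q$ gives the moves $q\xrightarrow{v}q'$, $q'\to q^+$, $q\to q''$, $q''\to q^-$ and $q''\xrightarrow{v}h$. A player who moves to $q''$ claims that $v$ cannot be added. The move to $h$ refutes the claim.}
\label{F:arrows}
\end{figure}

No move both takes from and adds to the same heap, so each move is a fixed vector that is legal exactly when the matches it takes are present. The number of control matches never changes, and the registers gain at most one match, so every move has negative sum. Hence $\M$ is an invariant game.

\subsection{If there is one control match}
Write $(p,x,t)$ for a position with register contents $x$, time $t$, and a single control match, lying in heap $p$. (An odd match left over in the clock plays no role.) Here only arrows leaving $p$ can be legal.

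\begin{Lemma}\label{L:one}
Let $q$ be a state. Then $(q,x,t)\in P(\M)$ if and only if $t$ is even or the machine halts from $(q,x)$ in fewer than $t/2$ steps.
\end{Lemma}

\begin{proof}
If $q=h$ or $t=0$, there is no legal move, and the condition holds. If $q\neq h$ and $t=1$, the first player wins by $q\to q''$, and the condition fails. So let $q\neq h$ and $t\geq 2$, and let $(v,q^+,q^-)$ be the instruction at $q$.

If $x+v\not\geq 0$, the arrows labelled $v$ are illegal. The next two moves are then forced, and lead to $(q^-,x,t-2)$.

If $x+v\geq0$, the move to $q''$ loses, since the opponent replies by moving to $h$. The only other move is to $q'$, and the forced reply leads to $(q^+,x+v,t-2)$.

In both cases the outcome is unchanged when we advance the machine one step and lower $t$ by two. So is the condition in the lemma, and we are done by induction on $t$.
\end{proof}

\subsection{If there are several control matches}

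\begin{Lemma}\label{L:many}
A position with at least two control matches is in $P(\M)$ if and only if its time $t$ is even.
\end{Lemma}

\begin{proof}
There are at least three control heaps, so some gathering move is legal for as long as the time is positive. Hence every play lasts exactly $t$ moves.
\end{proof}

\subsection{Reducing halting to P-equivalence}\label{S:reduce}
Let $m$ be the new arrow $\ell\to s$, and put $\M'=\M\cup\{m\}$. By induction on the number of matches, the P-positions of a game form the only set $S$ such that no move leads from $S$ to $S$, while from every position outside $S$ some move leads into $S$. This gives a familiar criterion (see \cite[Section 4]{DPR14}): $P(\M')=P(\M)$ if and only if $m$ never leads from $P(\M)$ to $P(\M)$.

Consider a position where $m$ is legal. If it has several control matches, then $m$ does not join two positions of $P(\M)$, by Lemma~\ref{L:many}. Otherwise $m$ leads from some $(\ell,x,t+1)$ to $(s,x,t)$. The machine never halts from $\ell$, so by Lemma~\ref{L:one} both are in $P(\M)$ exactly when $t$ is odd and the machine halts from $(s,x)$ in fewer than $t/2$ steps. Since $x$ and $t$ are arbitrary,
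\[
P(\M)\neq P(\M')\iff\text{the machine halts from $(s,x)$ for some $x$.}
\]
Both games are computable from the machine, so Theorem~\ref{T:main} follows from Lemma~\ref{L:halt}.\qed

\section{Conclusion and questions}\label{S:conclusion}
The two games above differ by a single move, but the number of heaps grows with the machine. The 2012 preprint of \cite{LW13} asks how many heaps are needed. Undecidability for some fixed number is credited to \cite{LW13} in \cite{GV20}. We can get an explicit number by packing the control heaps together, in the spirit of Hopcroft and Pansiot \cite{HP79}.

\begin{Thm}
P-equivalence is undecidable for games on seven heaps, even when one game is obtained from the other by adding one move.
\end{Thm}

\begin{proof}
Take $r=2$. This time let $m$ be the arrow $\ell'\to s$. It serves equally well in Section~\ref{S:reduce}: for $t>0$ the only move of $\M$ from $(\ell',x,t)$ leads to $(\ell,x,t-1)$, so $(\ell',x,t)$ too is in $P(\M)$ exactly when $t$ is even. Now every arrow joins a state and a primed heap, in one direction or the other.

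Number the control heaps $1,\dots,n$ and replace them by two pairs of heaps, leaving $2+1+4=7$ heaps in all. A match in the old heap number $i$ is represented by the \emph{code} $(i,n-i,0,0)$ if that heap is a state, and by $(0,0,i,n-i)$ otherwise. An arrow now removes the code of its tail and adds the code of its head. These lie in different pairs, so nothing cancels. A gathering move now transfers to one of the four heaps any $n+1$ matches from the other three. The codes are distinct and all have sum $n$, so play from a code is exactly as before, and Lemma~\ref{L:one} still holds.

Call a position \emph{crowded} if it has more than $n$ control matches, at least $n$ of them in one pair. Every move, including $m$, takes crowded positions to crowded positions. In a crowded position that pair and a suitable third control heap hold at least $n+1$ matches, so a gathering move is legal whenever $t>0$. Thus Lemma~\ref{L:many} holds for crowded positions. Wherever $m$ is legal, either the control heaps hold exactly the code of $\ell'$ or the position is crowded. The argument of Section~\ref{S:reduce} therefore applies.
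\end{proof}

Larsson and W\"astlund guess that three heaps are enough, and possibly two. How far below seven can a proof of the present kind go?

They also ask what happens when no move may add matches to any heap. Our control match has to be put down as well as picked up, so the construction does not answer this. Is there an equally simple way to remember a state by removing matches only?

\end{document}
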